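\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{{\mathbb{T}^2}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\GG}{\mathcal{G}_\sigma}
\newcommand{\eb}{\overline{e_0}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Core shells and droplet limits in a weighted\\
nonlocal isoperimetric problem: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alama, Bronsard, Lu and Wang proved three theorems on a planar model of triblock copolymers
with unequal surface tensions: the optimality of core shells when one tension is at least the sum
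of the other two, and a first and a second order $\Gamma$-limit in the droplet regime.
We give short, self-contained proofs of all three. The first follows from one identity.
For the other two, we cut a configuration along a grid which misses it, sort the pieces by area,
and apply Fatou's lemma. This requires no knowledge of the shapes of the droplets and no estimate
on their separation, and it treats all tensions obeying the triangle inequalities at once.
\end{abstract}

\section{Introduction}

This paper concerns ternary systems such as $ABC$ triblock copolymers, in which surface tension
competes with long range repulsion. In the sharp interface form of the Nakazawa--Ohta model
\cite{NO}, three phases $\Omega_0,\Omega_1,\Omega_2$ partition the torus $\TT=\R^2/\Z^2$.
Their energy is
\[
P_\sigma(\Omega)+\sum_{i,j=1}^2\frac{\gamma_{ij}}2\int_{\Omega_i}\int_{\Omega_j}G(x-y)\,dx\,dy,
\qquad
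P_\sigma(\Omega)=\sum_{0\le i<j\le2}\sigma_{ij}\,\HH(\partial^*\Omega_i\cap\partial^*\Omega_j),
\]
where $G$ is the mean zero Green's function of $-\Delta$ and the $\sigma_{ij}=\sigma_{ji}>0$ are
the surface tensions. The triangle inequalities for the $\sigma_{ij}$ read
\begin{equation}\label{triangle}
\beta_i:=\sigma_{ij}+\sigma_{ik}-\sigma_{jk}\ge0\qquad\text{whenever }\{i,j,k\}=\{0,1,2\}.
\end{equation}

Alama, Bronsard, Lu and Wang \cite{ablw2} establish three theorems about this energy, numbered
2.2, 4.2 and 4.5 in the arXiv version. They appear below as Theorems~\ref{thm:shell},
\ref{thm:first} and~\ref{thm:second}. Our contribution is to the proofs, which use only the textbook
facts listed at the end of this introduction.

\subsection*{The local isoperimetric problem}

Lawlor \cite{lawlor} determined the minimizers of $P_\sigma$ in Euclidean space, among piecewise
smooth competitors. They are weighted double bubbles, degenerating to nested or disjoint balls.
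For $\sigma_{02}=\sigma_{01}+\sigma_{12}$, he regards the expensive interface as two superimposed
cheap ones and applies the isoperimetric inequality twice. The same argument is used in
\cite{ablw2}. For $\sigma_{02}>\sigma_{01}+\sigma_{12}$, lower semicontinuity fails, and
\cite{ablw2} proceeds through a cone condition and the construction of an insulating layer.
In Section~2 we observe that neither is needed. The argument for the equality case gives the whole
theorem, including existence, once the excess tension is kept as a third term.

\subsection*{Nonlocal effects}

The droplet scaling, and the expansion of the Green's function on which it rests, are due to
Choksi and Peletier \cite{CP}. They were carried over to three phases with equal tensions in
\cite{ablw1}. The proofs sketched in \cite{ablw2} combine the decomposition into indecomposable
sets \cite{ACMM}, the concentration and separation lemmas of \cite{ablw1}, and a finiteness result
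based on the formula for the perimeter of a core shell.

In Section~4 both limits come from one compactness lemma. A planar set of small area and perimeter
has small projections, so a suitably shifted grid cuts it at no cost in perimeter. When the pieces
are sorted by area, the $k$-th has rescaled area $O(k^{-2})$, so no mass escapes. All kernels in the
second order term are bounded below, so Fatou's lemma handles small droplets and colliding droplets
together. Choosing a grid by averaging is a standard device, and sorting cells by mass is a known
form of concentration-compactness; see for instance \cite{NPST}.

\subsection*{Droplet assemblies}

The second limit requires that an optimal splitting of the mass have finitely many parts. This is
proved for equal tensions in \cite{ablw1}, through the geometry of double bubbles, and for core
shells in \cite{ablw2}. In Section~3 we obtain it for all weights satisfying \eqref{triangle} by
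deleting a small droplet and dilating two others. For a single phase, deleting and rescaling is a
familiar argument, used for example by Kn\"upfer and Muratov \cite{KM}. For two phases we choose
droplets whose mass vectors form a basis, and allow them to shrink as well as grow.
We do not reprove the explicit mass bounds in \cite[Section 3]{ablw2}, which are not needed here.

\subsection*{On clusters}

A \emph{cluster} in $\R^2$ or $\TT$ is a pair $A=(A_1,A_2)$ of disjoint, possibly empty, sets of
finite area and perimeter. Sets are identified up to null sets. We write $A_0$ for the complement of
$A_1\cup A_2$, $m(A)=(|A_1|,|A_2|)$ for the mass, and $|m|=m_1+m_2$. The essential boundary
$\partial^*E$ consists of the points where $E$ has neither density $0$ nor density $1$.
We use the following facts about the perimeter $P$.
\begin{enumerate}
\item[(F1)] If $P(E)<\infty$, then $P(E)=\HH(\partial^*E)$. For a cluster,
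$P(A_i)=\sum_{j\ne i}\HH(\partial^*A_i\cap\partial^*A_j)$ for $i=0,1,2$
\cite[Theorems 3.61, 4.17]{AFP}.
\item[(F2)] If $E\subset\R^2$ has finite positive area, then $P(E)\ge2\sqrt{\pi|E|}$, with equality
exactly for disks \cite[Theorem 14.1]{maggi}.
\item[(F3)] $P$ is lower semicontinuous in $L^1$. Subsets of a fixed square with uniformly bounded
perimeters are precompact in $L^1$ \cite[Proposition 3.38, Theorem 3.39]{AFP}.
\item[(F4)] The slices $E_t=\{y:(t,y)\in E\}$ satisfy $\int P(E_t)\,dt\le P(E)$
\cite[Theorem 3.103]{AFP}.
\end{enumerate}
By (F1), with $\sigma_*=\min\sigma_{ij}$,
\begin{equation}\label{bv}
P_\sigma(A)=\tfrac12\bigl[\beta_1P(A_1)+\beta_2P(A_2)+\beta_0P(A_1\cup A_2)\bigr],
\qquad P_\sigma(A)\ge\sigma_*P(A_i)\quad(i=0,1,2).
\end{equation}
Thus $P_\sigma$ is lower semicontinuous under \eqref{triangle}. In the plane, (F2) also gives
\begin{equation}\label{iso}
P_\sigma(A)\ge 2\sigma_*\sqrt{\pi|m(A)|}.
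\end{equation}

\section{The local isoperimetric problem}

\begin{definition}
A planar cluster with $m_1,m_2>0$ is a \emph{core shell} if $A_2$ and $A_1\cup A_2$ are both disks.
The disks need not be concentric, and their boundaries may be tangent.
\end{definition}

\begin{theorem}\label{thm:shell}
Let $\sigma_{02}\ge\sigma_{01}+\sigma_{12}$ and $m_1,m_2>0$. Every planar cluster of mass
$(m_1,m_2)$ satisfies
\[
P_\sigma(A)\ge2\sigma_{01}\sqrt{\pi(m_1+m_2)}+2\sigma_{12}\sqrt{\pi m_2},
\]
with equality if and only if it is a core shell. In particular, minimizers exist and are exactly
the core shells.
\end{theorem}

\begin{proof}
Put $h_{ij}=\HH(\partial^*A_i\cap\partial^*A_j)$. By (F1), $P(A_1\cup A_2)=h_{01}+h_{02}$ and
$P(A_2)=h_{12}+h_{02}$. Hence
\[
P_\sigma(A)=\sigma_{01}P(A_1\cup A_2)+\sigma_{12}P(A_2)
+(\sigma_{02}-\sigma_{01}-\sigma_{12})\,h_{02}.
\]
The last term is nonnegative. So (F2) gives the inequality, and equality forces $A_1\cup A_2$ and
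$A_2$ to be disks. Conversely, the two circles of a core shell share at most one point, so
$h_{02}=0$ and equality holds.
\end{proof}

When $\sigma_{12}\ge\sigma_{01}+\sigma_{02}$, the identity
$P_\sigma(A)=\sigma_{01}P(A_1)+\sigma_{02}P(A_2)+(\sigma_{12}-\sigma_{01}-\sigma_{02})h_{12}$
shows in the same way that the minimizers are the pairs of disjoint disks.

\section{The geometry of optimal configurations}

From now on we assume \eqref{triangle}, with equality allowed. We fix a total mass $M=(M_1,M_2)$ and
constants $\Gamma_{ij}=\Gamma_{ji}\ge0$. For masses $m,m'$ and a planar cluster $A$, set
\[
q(m,m')=\sum_{i,j=1}^2\frac{\Gamma_{ij}}2\,m_im'_j,\qquad
\GG(A)=P_\sigma(A)+\frac1{2\pi}\,q\bigl(m(A),m(A)\bigr),
\]
and define
\begin{equation}\label{ebar}
e_0(m)=\inf\{\GG(A):m(A)=m\},\qquad
\eb(M)=\inf\Bigl\{\sum_{k=1}^\infty e_0(m^k):\ m_i^k\ge0,\ \sum_{k=1}^\infty m^k=M\Bigr\}.
\end{equation}
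The first infimum is attained, by \cite{lawlor} and Section~2, but no proof below depends on this.

Equivalently, $\eb(M)$ is the infimum of $\sum_k\GG(A^k)$ over countable families of planar clusters
with total mass $M$. We call a family attaining this infimum \emph{optimal}. In an optimal family,
the masses $m^k=m(A^k)$ minimize the second problem in \eqref{ebar}, and
\begin{equation}\label{opt}
\GG(A^k)=e_0(m^k)=\eb(m^k)\quad\text{for every }k,
\end{equation}
since otherwise $A^k$ could be replaced by a cheaper family with the same mass.

We begin by cutting a cluster into bounded pieces.

\begin{lemma}[Cutting]\label{lem:cut}
Let $A$ be a cluster in $\R^2$ or $\TT$, let $U=A_1\cup A_2$, and let $\ell>P(U)+|U|$.
On $\TT$, assume also that $1/\ell$ is an integer. Then there is a grid of open squares $Q$ of side
$\ell$ such that
\[
P_\sigma(A)=\sum_QP_\sigma(A\cap Q),\qquad\text{where }A\cap Q=(A_1\cap Q,A_2\cap Q).
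\]
In the plane, moreover, $\sum_Q\GG(A\cap Q)\le\GG(A)$.
\end{lemma}

\begin{proof}
Let $T=\{t:\HH(U_t)>0\}$. For a.e.\ $t\in T$, either $P(U_t)\ge2$, or we are on the torus and $U_t$
is a full circle of length $1$. By (F4),
\[
|T|\le\int\bigl[P(U_t)+\HH(U_t)\bigr]\,dt\le P(U)+|U|<\ell .
\]
By Lebesgue's density theorem and Fubini's theorem, we may add a null set to $T$ so that, for
$t\notin T$, the set $U$ has density $0$ at $\HH$-a.e.\ point of the line $\{x_1=t\}$.
Since $|T|<\ell$, some progression $s+\ell\Z$ avoids $T$. This gives the vertical lines of the grid,
and the horizontal ones are chosen in the same way.

Now $U$, and hence each of its subsets, has density $0$ at $\HH$-a.e.\ point of the grid lines.
So for $E=A_1,A_2,U$, the sets $\partial^*E$ and $\partial^*(E\cap Q)$ meet these lines in
$\HH$-null sets. Inside $Q$ they coincide. By (F1), $P(E)=\sum_QP(E\cap Q)$, and \eqref{bv} gives
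the identity. The last assertion follows because $q$ is bilinear with nonnegative coefficients.
\end{proof}

\begin{lemma}[Finiteness]\label{lem:finite}
An optimal family has finitely many nonempty members, and each of them is bounded.
\end{lemma}

\begin{proof}
Write $m^k=m(A^k)$. Choose a set $J$ of at most two indices such that $(m^j)_{j\in J}$ is a basis of
the linear span of all the $m^k$. For $k\notin J$ we then have
\[
m^k=\sum_{j\in J}t_jm^j,\qquad |t_j|\le C|m^k|,
\]
with $C$ independent of $k$. Suppose $C|m^k|\le\frac12$. Delete $A^k$, and replace each $A^j$,
$j\in J$, by its dilate $\sqrt{1+t_j}\,A^j$. The total mass is unchanged. The function
\[
t\longmapsto\GG\bigl(\sqrt{1+t}\,A^j\bigr)=\sqrt{1+t}\,P_\sigma(A^j)+\frac{(1+t)^2}{2\pi}\,q(m^j,m^j)
\]
is Lipschitz on $[-\frac12,\frac12]$, so the dilations cost at most $C'|m^k|$, with $C'$ independent
of $k$. Optimality and \eqref{iso} give
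\[
2\sigma_*\sqrt{\pi|m^k|}\le\GG(A^k)\le C'|m^k|.
\]
The nonzero masses are therefore bounded away from zero. As they are summable, there are finitely
many.

Next, cut every member by Lemma~\ref{lem:cut}. The pieces form an optimal family, so only finitely
many are nonempty. Thus each member lies in finitely many squares.
\end{proof}

\section{The nonlocal problem in the droplet regime}

\subsection{The droplet regime}

Let $X_\eta$ consist of the pairs $v=\eta^{-2}(\chi_{\Omega_1},\chi_{\Omega_2})$, where $\Omega$ is a
cluster in $\TT$ of mass $\eta^2M$. Taking $\gamma_{ij}=\Gamma_{ij}/(\eta^3|\log\eta|)$ and dividing
the energy by $\eta$ gives
\[
E_\eta(v)=\frac1\eta P_\sigma(\Omega)
+\sum_{i,j=1}^2\frac{\Gamma_{ij}}{2|\log\eta|}\int_\TT\int_\TT G(x-y)\,v_i(x)\,v_j(y)\,dx\,dy,
\qquad v\in X_\eta,
\]
with $E_\eta=+\infty$ elsewhere. The function $G$ is continuous away from $0$, and
\[
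G(x)=-\frac1{2\pi}\log|x|+R(x)\qquad\text{for }|x|<\tfrac12,
\]
with $R$ continuous. Setting $G(0)=+\infty$ makes $G:\TT\to(-\infty,+\infty]$ continuous and bounded
below. We use the convention $0\cdot\infty=0$.

The symbol $\wto$ denotes weak convergence of measures. On nonnegative measures of mass $M$ it is
metrizable, so diagonal arguments are available.

\subsection{Expanding the energy in droplets}

Fix a square $D\subset\R^2$ and let $\eta$ be small. Suppose there are clusters
$A^k_\eta\subset D$, all but finitely many empty, and points $x^k_\eta\in\TT$ such that
$v_\eta\in X_\eta$ corresponds to the disjoint union
\begin{equation}\label{decomp}
\Omega_\eta=\bigcup_k\,(x^k_\eta+\eta A^k_\eta),\qquad\text{with}\quad
P_\sigma(\Omega_\eta)=\eta\sum_kP_\sigma(A^k_\eta).
\end{equation}
Change variables in each pair of pieces, and take the constant $\frac1{2\pi}|\log\eta|$ out of $G$ in
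the diagonal terms. This yields the exact identity
\begin{equation}\label{expand}
E_\eta(v_\eta)=\sum_k\GG(A^k_\eta)+\frac{\Phi_\eta}{|\log\eta|},\qquad
\Phi_\eta=\sum_{k,l}\sum_{i,j=1}^2\frac{\Gamma_{ij}}2
\int_{A^k_{i,\eta}}\int_{A^l_{j,\eta}}K^{kl}_\eta(x,y)\,dy\,dx,
\end{equation}
where
\[
K^{kk}_\eta(x,y)=-\frac1{2\pi}\log|x-y|+R(\eta(x-y)),\qquad
K^{kl}_\eta(x,y)=G\bigl(x^k_\eta-x^l_\eta+\eta(x-y)\bigr)\quad(k\ne l).
\]
For clusters $A^k\subset D$ with summable masses $m^k$, and points $x^k$, the same expression at
$\eta=0$ is
\[
\Phi_0=\sum_kS(A^k)+\sum_{k\ne l}q(m^k,m^l)\,G(x^k-x^l)\ \in(-\infty,+\infty],
\]
where
\[
S(A)=\sum_{i,j=1}^2\frac{\Gamma_{ij}}2\int_{A_i}\int_{A_j}
\Bigl[-\frac1{2\pi}\log|x-y|+R(0)\Bigr]dy\,dx .
\]

Both upper bounds come from the following construction. Take finitely many bounded clusters $A^k$
of total mass $M$, and distinct points $x^k$. For small $\eta$, the choice $A^k_\eta=A^k$,
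$x^k_\eta=x^k$ satisfies \eqref{decomp}, and $K^{kl}_\eta-K^{kl}_0\to0$ uniformly. Hence
\begin{equation}\label{recovery}
v_\eta\wto\sum_km(A^k)\,\delta_{x^k},\qquad
E_\eta(v_\eta)=\sum_k\GG(A^k)+\frac{\Phi_0+o(1)}{|\log\eta|}.
\end{equation}
Both lower bounds come from the next lemma.

\begin{lemma}[Compactness]\label{lem:compact}
Let $v_\eta\in X_\eta$ be a sequence with $\eta\to0$ and $\sup E_\eta(v_\eta)<\infty$.
Along a subsequence, \eqref{decomp} holds with a fixed square $D$, and there are clusters
$A^k\subset D$ of masses $m^k$ and points $x^k\in\TT$, not necessarily distinct, such that
\begin{enumerate}
\item[(i)] $\sum_km^k=M$ and $v_\eta\wto\sum_km^k\delta_{x^k}$;
\item[(ii)] $\liminf\sum_k\GG(A^k_\eta)\ge\sum_k\GG(A^k)$;
\item[(iii)] $\Phi_\eta$ is bounded below, and $\liminf\Phi_\eta\ge\Phi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is bounded below, $P_\sigma(\Omega_\eta)\le C\eta$. By \eqref{bv}, the union
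$U_\eta=\Omega_{1,\eta}\cup\Omega_{2,\eta}$ satisfies $P(U_\eta)+|U_\eta|<L\eta$ for a fixed $L$.
For small $\eta$, apply Lemma~\ref{lem:cut} with $\ell\in[L\eta,2L\eta]$ the reciprocal of an integer.
Taking the centers of the squares as the $x^k_\eta$, we obtain \eqref{decomp} with $D=[-L,L]^2$.

Number the pieces by decreasing area, and complete the list with empty clusters at arbitrary points.
Put $m^k_\eta=m(A^k_\eta)$. By \eqref{iso},
$k|m^k_\eta|^{1/2}\le\sum_l|m^l_\eta|^{1/2}\le C$, so
\begin{equation}\label{tail}
|m^k_\eta|\le C^2/k^2 .
\end{equation}
By \eqref{bv}, (F3) and a diagonal argument, there is a subsequence along which, for every $k$,
$x^k_\eta\to x^k$ and $A^k_\eta\to A^k$ in $L^1$ and a.e. For each $k$, the part of $v_\eta$ carried
by the $k$-th piece converges to $m^k\delta_{x^k}$. By \eqref{tail} we may sum over $k$, which
proves (i). The lower semicontinuity of $P_\sigma$ and Fatou's lemma for series give (ii).

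For (iii), choose $c$ such that $K^{kl}_\eta+c\ge0$ on $D\times D$ for all $k,l$ and all small $\eta$.
Adding $c$ to every kernel adds $c\,q(M,M)$ to $\Phi_\eta$, and by (i) it adds the same amount to
$\Phi_0$. Thus $\Phi_\eta\ge-c\,q(M,M)$. Moreover $K^{kl}_\eta\to K^{kl}_0$ pointwise, with values in
$(-\infty,+\infty]$. Fatou's lemma, applied jointly in $(k,l,i,j,x,y)$ to the nonnegative functions
\[
\tfrac12\Gamma_{ij}\,\chi_{A^k_{i,\eta}}(x)\,\chi_{A^l_{j,\eta}}(y)\,\bigl(K^{kl}_\eta(x,y)+c\bigr),
\]
gives $\liminf\Phi_\eta\ge\Phi_0$.
\end{proof}

\subsection{The first order limit}

Let $Y$ be the set of measures $v_0=\sum_{k=1}^\infty m^k\delta_{x^k}$ with distinct $x^k$,
$m^k_i\ge0$ and $\sum_km^k=M$. The last condition, implicit in \cite{ablw2}, is forced by the mass
constraint in $X_\eta$. Define $E_0(v_0)=\sum_k\eb(m^k)$ on $Y$, and $E_0=+\infty$ elsewhere.

\begin{theorem}[First $\Gamma$-limit]\label{thm:first}
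The functionals $E_\eta$ $\Gamma$-converge to $E_0$. More precisely:
\begin{enumerate}
\item[(a)] If $\sup E_\eta(v_\eta)<\infty$, then along a subsequence $v_\eta\wto v_0\in Y$ and
$\liminf E_\eta(v_\eta)\ge E_0(v_0)$.
\item[(b)] If $E_0(v_0)<\infty$, there are $v_\eta\in X_\eta$ with $v_\eta\wto v_0$ and
$\limsup E_\eta(v_\eta)\le E_0(v_0)$.
\end{enumerate}
\end{theorem}

Here and in Theorem~\ref{thm:second}, (a) gives the lower bound for an arbitrary convergent sequence,
by first passing to a subsequence which realizes the lower limit.

\begin{proof}
(a) Let $v_0$ be the limit in Lemma~\ref{lem:compact}. Use \eqref{expand}, and group the clusters by
their limit points:
\[
\liminf E_\eta(v_\eta)\ge\sum_k\GG(A^k)=\sum_{x}\ \sum_{k:\,x^k=x}\GG(A^k)
\ge\sum_x\eb\bigl(v_0(\{x\})\bigr)=E_0(v_0).
\]

(b) Fix $\varepsilon>0$. For each atom $m^k\delta_{x^k}$ of $v_0$, choose a family of total mass $m^k$
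and energy at most $\eb(m^k)+2^{-k}\varepsilon$. By Lemma~\ref{lem:cut} we may take its members
bounded. Listing all these clusters as $B^1,B^2,\dots$, and the corresponding points as
$y^1,y^2,\dots$, we have
\[
v_0=\sum_nm(B^n)\,\delta_{y^n},\qquad\sum_n\GG(B^n)\le E_0(v_0)+\varepsilon .
\]
Keep $B^1,\dots,B^N$. Replace the rest by one cluster, placed anywhere, which consists of two
disjoint disks with the leftover mass. Move the $N+1$ points by at most $1/N$ to make them distinct.
As $N\to\infty$, the resulting measures converge to $v_0$ and the energy of the two disks tends
to $0$. Apply \eqref{recovery} for each $N$ and $\varepsilon$, and take a diagonal sequence.
\end{proof}

\subsection{The second order limit}

Set $F_\eta=|\log\eta|\,\bigl(E_\eta-\eb(M)\bigr)$. Let $Y_M$ be the set of finite sums
$v_0=\sum_{k=1}^Km^k\delta_{x^k}\in Y$ whose masses minimize the second problem in \eqref{ebar} and
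satisfy $e_0(m^k)=\eb(m^k)$. For $v_0\in Y_M$, define
\[
F_0(v_0)=\sum_{k=1}^Kf_0(m^k)+\sum_{k\ne l}q(m^k,m^l)\,G(x^k-x^l),
\]
where
\[
f_0(m)=\inf\{S(A):\ m(A)=m,\ \GG(A)=e_0(m)\}.
\]
Put $F_0=+\infty$ elsewhere. For core shells, $f_0$ selects the position of the core. The following
formula recovers \cite[Proposition 4.4]{ablw2}.

\begin{proposition}
Let $\beta_1=0$ and $m_1,m_2>0$. If the centers of a core shell $A$ of mass $m$ are at distance $d$,
then
\[
S(A)=\mathrm{const}+\tfrac14(\Gamma_{11}-\Gamma_{12})\,m_2\,d^2,
\]
with a constant independent of $d$. Hence $f_0(m)$ is attained by concentric circles if
$\Gamma_{11}>\Gamma_{12}$, and by tangent circles if $\Gamma_{11}<\Gamma_{12}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:shell}, the competitors for $f_0(m)$ are the core shells. Center the disk
$B=A_1\cup A_2$ at the origin, and let $u(x)=-\frac1{2\pi}\int_B\log|x-y|\,dy$. Substitute
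$\chi_{A_1}=\chi_B-\chi_{A_2}$ into $S(A)$. The interaction of each disk with itself is independent
of $d$, so
\[
S(A)=\mathrm{const}+(\Gamma_{12}-\Gamma_{11})\int_{A_2}u\,dx .
\]
In $B$, the function $u+|x|^2/4$ is radial and harmonic, hence constant. Finally,
$\int_{A_2}|x|^2\,dx=\mathrm{const}+m_2d^2$.
\end{proof}

\begin{theorem}[Second $\Gamma$-limit]\label{thm:second}
The functionals $F_\eta$ $\Gamma$-converge to $F_0$. More precisely:
\begin{enumerate}
\item[(a)] If $\sup F_\eta(v_\eta)<\infty$, then along a subsequence $v_\eta\wto v_0\in Y_M$ and
$\liminf F_\eta(v_\eta)\ge F_0(v_0)$.
\item[(b)] If $F_0(v_0)<\infty$, there are $v_\eta\in X_\eta$ with $v_\eta\wto v_0$ and
$\limsup F_\eta(v_\eta)\le F_0(v_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The energies $E_\eta(v_\eta)$ are bounded above, so Lemma~\ref{lem:compact} applies.
By \eqref{expand},
\[
F_\eta(v_\eta)=|\log\eta|\Bigl[\sum_k\GG(A^k_\eta)-\eb(M)\Bigr]+\Phi_\eta .
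\]
The bracket is nonnegative by the definition of $\eb$. It tends to $0$, since $F_\eta(v_\eta)$ is
bounded above and $\Phi_\eta$ is bounded below. By (i) and (ii), the limit family $(A^k)$ is optimal.
Discard its empty members; by Lemma~\ref{lem:finite}, finitely many remain. By (iii),
\begin{equation}\label{lower}
\Phi_0\le\liminf F_\eta(v_\eta)<\infty .
\end{equation}

Suppose $x^k=x^l$ for some $k\ne l$. Since $G(0)=+\infty$, \eqref{lower} forces $q(m^k,m^l)=0$, that
is, $\Gamma_{ij}m_i^km_j^l=0$ for all $i,j$. Replace $A^k$ and $A^l$ by a single cluster, the union of
translates of the two at positive distance, and assign it the same point. All cross terms vanish, so
$\GG$ and $S$ are additive on this union. The interactions with other clusters add because $q$ is
bilinear. The new family is therefore optimal, with the same $v_0$ and the same $\Phi_0$.

After finitely many such steps the points are distinct. Then \eqref{opt} shows that $v_0\in Y_M$ and
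$S(A^k)\ge f_0(m^k)$. Hence $F_0(v_0)\le\Phi_0$, and \eqref{lower} concludes the proof of (a).

(b) For each $k$, choose any competitor $A^k$ for $f_0(m^k)$. These clusters form an optimal family,
so they are bounded by Lemma~\ref{lem:finite}. By \eqref{recovery}, there are $v_\eta\wto v_0$ with
\[
F_\eta(v_\eta)\longrightarrow\sum_kS(A^k)+\sum_{k\ne l}q(m^k,m^l)\,G(x^k-x^l).
\]
The infimum of the right side over all such choices is $F_0(v_0)$. A diagonal sequence proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ablw1} S. Alama, L. Bronsard, X. Lu and C. Wang. Periodic minimizers of a ternary non-local
isoperimetric problem. \textit{Indiana Univ. Math. J.}, 70:2557--2601, 2021.

\bibitem{ablw2} S. Alama, L. Bronsard, X. Lu and C. Wang. Core shells and double bubbles in a weighted
nonlocal isoperimetric problem. \textit{SIAM J. Math. Anal.}, 56, 2024. arXiv:2212.06381.

\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou and J.-M. Morel. Connected components of sets of
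finite perimeter and applications to image processing. \textit{J. Eur. Math. Soc.}, 3:39--92, 2001.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara. \textit{Functions of Bounded Variation and Free
Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{CP} R. Choksi and M. A. Peletier. Small volume fraction limit of the diblock copolymer
problem: I. Sharp interface functional. \textit{SIAM J. Math. Anal.}, 42:1334--1370, 2010.

\bibitem{KM} H. Kn\"upfer and C. B. Muratov. On an isoperimetric problem with a competing nonlocal
term I: The planar case. \textit{Comm. Pure Appl. Math.}, 66:1129--1162, 2013.

\bibitem{lawlor} G. R. Lawlor. Double bubbles for immiscible fluids in $\R^n$.
\textit{J. Geom. Anal.}, 24:190--204, 2014.

\bibitem{maggi} F. Maggi. \textit{Sets of Finite Perimeter and Geometric Variational Problems}.
Cambridge University Press, 2012.

\bibitem{NO} H. Nakazawa and T. Ohta. Microphase separation of ABC-type triblock copolymers.
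\textit{Macromolecules}, 26:5503--5511, 1993.

\bibitem{NPST} M. Novaga, E. Paolini, E. Stepanov and V. M. Tortorelli. Isoperimetric clusters in
homogeneous spaces via concentration compactness. \textit{J. Geom. Anal.}, 32, 2022.

\end{thebibliography}
\end{document}
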